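\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{property}{Property}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\Rh}{\widehat{\mathbb R}}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\st}{\mathrm{st}}
\newcommand{\fp}[1]{\mathrm f_+(#1)}
\newcommand{\fm}[1]{\mathrm f_-(#1)}
\DeclareMathOperator{\PSL}{PSL}
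\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Hyperbolic accelerations and correction factors]{Selberg zeta functions of compact orbisurfaces, hyperbolic accelerations, and optimal correction factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every geometrically finite hyperbolic orbisurface, the compact ones included, we represent the Selberg zeta function as the Fredholm determinant of the transfer operator family of a discrete dynamical system that codes each periodic geodesic exactly once. In the compact case we obtain all properties of a strict transfer operator approach by accelerating along a single, arbitrarily prescribed periodic geodesic in place of a cusp. For compact orbisurfaces we also determine all correction factors from finitely many geodesics that can arise without acceleration, that is, from transfer operators with finitely many terms and arbitrary complex coefficients. Such a factor is given by one polynomial for each geodesic, and it occurs if and only if the product of these polynomials is divisible by $(1-t)^2$. In particular, two surplus geodesics are necessary and sufficient.
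\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be a geometrically finite Fuchsian group that contains a hyperbolic element. Torsion is allowed. Let $\chi\colon\Gamma\to\GL(V)$ be a finite-dimensional complex representation with \emph{non-expanding cusp monodromy}, which means that the eigenvalues of $\chi(p)$ have modulus~$1$ for all parabolic $p\in\Gamma$. For $\Rea s\gg1$ the Selberg zeta function is
\[
 Z_{\Gamma,\chi}(s)=\prod_{[h]}\prod_{k=0}^\infty\det\bigl(1-\chi(h)e^{-(s+k)\ell(h)}\bigr),
\]
where $[h]$ runs through the conjugacy classes of primitive hyperbolic elements and $\ell(h)$ is the displacement length. This article is about identities
\begin{equation}\label{eq:det}
 Z_{\Gamma,\chi}(s)=\det(1-\mc L_{s,\chi})
\end{equation}
with transfer operators $\mc L_{s,\chi}$, mainly for cocompact~$\Gamma$.

\subsection*{Motivation}

The model for \eqref{eq:det} is Mayer's theorem for the modular group~\cite{Mayer}. Fedosova and Pohl~\cite{FP} isolated five properties of a discrete dynamical system which imply \eqref{eq:det} for all~$\chi$, and called such a system a \emph{strict transfer operator approach}. It has finitely many branches, apart from finitely many series of branches $g_pp^n$, $n\in\N$, with $p$ parabolic. Pohl and Wabnitz~\cite{PW} proved that a strict transfer operator approach exists whenever $\Gamma$ admits a so-called set of branches. Wabnitz~\cite{Wabnitz} provided sets of branches for the non-cocompact groups that satisfy a technical condition. The survey~\cite{Pohl} names these results as the state of the art and reports that existence is expected for all non-cocompact groups.

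Cocompact groups are out of reach of this method, since the endpoints of branches have to lie in cusps or funnels. For them, the work of Ruelle~\cite{Ruelle} and Fried~\cite{Fried} gives alternating products of Fredholm determinants. Using Bowen--Series maps~\cite{BS}, Pollicott~\cite{Pollicott} and Morita~\cite{Morita} obtain a single determinant for classes of cofinite groups, but only up to a correction factor for the geodesics that are coded more than once. This leaves two questions. Can the correction factor be removed for all compact orbisurfaces? And if only finitely many branches are allowed, how small can it be made? We answer both.

\subsection*{Main results}

Let $h\in\Gamma$ be primitive hyperbolic. An \emph{$h$-accelerated strict transfer operator approach} is defined like a strict one, except that the elements $p$ above are conjugate to~$h$ instead of parabolic. See Section~\ref{sec:strict}.

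\begin{theorem}\label{thmA}
Let $\Gamma$ be a geometrically finite Fuchsian group with a hyperbolic element.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Gamma$ is cocompact, then it admits an $h$-accelerated strict transfer operator approach for every primitive hyperbolic $h\in\Gamma$.
\item If $\Gamma$ is not cocompact, then it admits a strict transfer operator approach.
\end{enumerate}
\end{theorem}

The substance of Theorem~\ref{thmA} is part~(i). Part~(ii) takes little additional work, and we include it so that the following statement has no exceptions.

\begin{coroll}\label{corB}
For every $\Gamma$ as in Theorem~\ref{thmA} and every $\chi$ with non-expanding cusp monodromy, the associated transfer operators $\mc L_{s,\chi}$ extend to a meromorphic family of nuclear operators of order zero, and \eqref{eq:det} holds on~$\C$. If $\Gamma$ is cocompact, then each pole of this family is a zero of $\prod_{k\ge0}\det(1-\chi(h)e^{-(s+k)\ell(h)})$. If in addition $\chi$ is unitary, then the family is holomorphic for $\Rea s>0$.
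\end{coroll}

For the second question we consider \emph{finite transfer operator families}. These are matrices whose entries are finite linear combinations, with arbitrary complex coefficients, of the weighted composition operators of contracting elements of~$\Gamma$. See Section~\ref{sec:operators}. They need not come from a coding, and their terms may overlap and cancel.

\begin{theorem}\label{thmC}
Let $\Gamma$ be cocompact. For each primitive hyperbolic class $[h]$ let $Q_h$ be a germ of a holomorphic function at~$0$ with $Q_h(0)=1$, and suppose that $Q_h=1$ for all but finitely many classes. Then the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a finite transfer operator family such that, for all $\chi$ with finite image and $\Rea s\gg1$,
\begin{equation}\label{eq:corr}
 \det(1-\mc L_{s,\chi})=Z_{\Gamma,\chi}(s)\prod_{[h]}\prod_{k=0}^\infty\det Q_h\bigl(\chi(h)e^{-(s+k)\ell(h)}\bigr).
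\end{equation}
\item All $Q_h$ are polynomials, and $\prod_{[h]}Q_h(t)$ is divisible by $(1-t)^2$.
\end{enumerate}
In this case \eqref{eq:corr} holds for all finite-dimensional~$\chi$. If moreover each $Q_h$ is a power of $1-t$, then all coefficients of the family can be chosen equal to~$1$.
\end{theorem}

Thus, a finite coding of the geodesic flow can be made exact up to two surplus periodic orbits. These can be prescribed freely, and they may represent the same geodesic. No finite family does better, not even with complex coefficients. In particular, the acceleration in Theorem~\ref{thmA}(i) cannot be omitted (Remark~\ref{rem:sharp}). The twists in (a) serve to separate geodesics of equal length. We do not know whether the untwisted identity \eqref{eq:det} alone can hold for some finite family by a coincidence of lengths.

We briefly survey the proofs and their sources. For Theorem~\ref{thmA}(i) we construct a Markov partition whose boundary lies in the stable leaf and in one half of the unstable leaf of a given periodic orbit. Markov partitions with boundaries in periodic leaves are classical, see~\cite{Ratner,Brunella,Iakovoglou}. The number two also appears as an upper bound for the extraneous orbits in the template theorem of Birman and Williams~\cite{BW}. We give a full construction because we need exact multiplicities. The surplus orbits are then removed by the device that~\cite{PW} applies to cusps.

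The main new argument is the implication from (a) to (b). To each boundary point we attach a space of harmonic functions on the graph that underlies the operators. Off a countable set this space is a line, and its restriction to a finite part of the graph is locally constant. Since the boundary circle is connected, the line has to jump somewhere, and an isolated jump costs a factor $1-t$. Reversing time produces a second factor, and a rank computation shows that the two are different. Periodic orbits are counted here by traces of a semigroup of matrices, an idea familiar from~\cite{BR}.

Sections~\ref{sec:geom} and~\ref{sec:TO} contain background and definitions. We construct Markov systems in Section~\ref{sec:markov} and accelerate them in Section~\ref{sec:acc}. Theorem~\ref{thmA} and Corollary~\ref{corB} are proved in Section~\ref{sec:exist}, and Theorem~\ref{thmC} in Section~\ref{sec:corr}.

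\section{Elements of hyperbolic geometry}\label{sec:geom}

The group $\Gamma\subseteq\PSL_2(\R)$ acts on the upper half-plane $\HH$ and on the circle $\Rh=\R\cup\{\infty\}$, on which we fix a round metric. Let $\Lambda$ be the limit set, let $\Rh_\st$ be the set of limit points that are not parabolic fixed points, and put $I_\st\coloneqq I\cap\Rh_\st$. For cocompact $\Gamma$ we have $\Rh_\st=\Rh$.

We identify the oriented geodesic from $y$ to $x$ with the pair $(y,x)$. A hyperbolic element $g$ has an attracting fixed point $\fp g$, a repelling fixed point $\fm g$, and the \emph{axis} $(\fm g,\fp g)$. We write $g=g_0^{m(g)}$ with $g_0$ primitive and $m(g)\in\N$. The group $\langle g_0\rangle$ is the centralizer of $g$ and the stabilizer of each of its fixed points. We use the following standard facts, see~\cite{Beardon} and~\cite[Section~2]{PW}.
\begin{enumerate}[label=\textup{(H\arabic*)}]
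\item\label{H1} If $g_n.i\to x\in\Rh$ and $g_n^{-1}.i\to y\in\Rh$, then $g_n\to x$ locally uniformly on $\Rh\setminus\{y\}$. If $x\neq y$, then $g_n$ is eventually hyperbolic and its axis tends to $(y,x)$.
\item\label{H2} If $\Gamma$ is non-elementary, then the axes of its hyperbolic elements are dense in $\Lambda\times\Lambda$.
\item\label{H3} The axes of the conjugates of a hyperbolic element are locally finite in~$\HH$. Hence they form a closed discrete set of geodesics.
\end{enumerate}

\section{Transfer operators and periodic paths}\label{sec:TO}

\subsection{Strict transfer operator approaches}\label{sec:strict}

We recall the definition from~\cite{FP} and~\cite[Section~3.7]{PW}. The data are a finite set $A$, intervals $I_a\subseteq\Rh$, finite sets $C_{a,b},P_{a,b}\subseteq\Gamma$ for $a,b\in A$, and an element $g_p\in\Gamma$ for each $a,b$ and each $p\in P_{a,b}$. Let $G_{a,b}$ be the family that consists of the elements of $C_{a,b}$ and of all $g_pp^n$ with $p\in P_{a,b}$, $n\in\N=\{1,2,\dots\}$. A \emph{closed word} of length $n\geq1$ is a sequence $(a_0,g_1,a_1,\dots,g_n,a_n)$ with $a_n=a_0$ and $g_j\in G_{a_{j-1},a_j}$. Its \emph{product} is $g_1\cdots g_n$, and $\Per_n$ denotes the set of these products.

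\begin{property}\label{P1}
Each $I_{b,\st}$ is the disjoint union of the sets $g^{-1}.I_{a,\st}$ with $a\in A$, $g\in G_{a,b}$. If $p\in P_{a,b}$ and $n\geq2$, then $p^n\notin P_{a,b}$.
\end{property}

\begin{property}\label{P2}
The sets $\Per_n$ are pairwise disjoint.
\end{property}

\begin{property}\label{P3}
The set $\Per\coloneqq\bigcup_n\Per_n$ consists of hyperbolic elements, and $g\in\Per$ implies $g_0\in\Per$. Each hyperbolic class $[g]$ meets exactly one set $\Per_n$.
\end{property}

\begin{property}\label{P4}
If $[g]$ meets $\Per_n$, then it does so in exactly $n/m(g)$ elements. Each of them is the product of only one closed word.
\end{property}

\begin{property}\label{P5}
There are open, bounded, connected and simply connected sets $\mc E_a\supseteq\ol{I_{a,\st}}$ in $\widehat\C$ and $\xi\in\PSL_2(\R)$ with $\xi.\ol{\mc E_a}\subseteq\C$ such that the following holds. For $g\in C_{a,b}$ we have $g^{-1}.\ol{\mc E_a}\subseteq\mc E_b$ and $g\xi^{-1}.\infty\notin\ol{\mc E_a}$. For $p\in P_{a,b}$, the sets $p^{-n}g_p^{-1}.\ol{\mc E_a}$, $n\in\N$, lie in one compact subset of $\mc E_b$, and $g_p^{-1}.\ol{\mc E_a}$ contains no fixed point of~$p$.
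\end{property}

Data with these properties form a \emph{strict transfer operator approach} if all elements of the sets $P_{a,b}$ are parabolic, and an \emph{$h$-accelerated} one if they are all conjugate to~$h$. The second sentence of Property~\ref{P4} is not spelled out in~\cite{PW}. We add it because traces count closed words.

\subsection{Transfer operators}\label{sec:operators}

A \emph{disk} is a bounded open Euclidean disk $\mc E$ with real center. Let $\mc B(\mc E;V)$ be the Banach space of continuous functions $\ol{\mc E}\to V$ that are holomorphic on~$\mc E$. If $g^{-1}.\ol{\mc E}\subseteq\mc E'$, then
\[
 \alpha_s(g)f(z)\coloneqq\bigl((g^{-1})'(z)\bigr)^s\chi(g)f(g^{-1}.z)
\]
defines an entire family of nuclear operators $\mc B(\mc E';V)\to\mc B(\mc E;V)$ of order zero. Here the logarithm of the derivative is taken to be real on $\mc E\cap\R$. We have $\alpha_s(g)\alpha_s(g')=\alpha_s(gg')$. If $\mc E=\mc E'$, then $g$ is hyperbolic and
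\begin{equation}\label{eq:trace}
\begin{aligned}
 \tr\alpha_s(g)&=\tau_{s,\chi}(g)\coloneqq\frac{\tr\chi(g)\,e^{-s\ell(g)}}{1-e^{-\ell(g)}},\\
 \det\bigl(1-\lambda\alpha_s(g)\bigr)&=\prod_{k\geq0}\det\bigl(1-\lambda\chi(g)e^{-(s+k)\ell(g)}\bigr).
\end{aligned}
\end{equation}
Moreover, $\det(1-\mc L)=\exp(-\sum_n\tr\mc L^n/n)$ for $\mc L$ nuclear of order zero, provided that the series converges. See~\cite{Ruelle,FP} for these facts.

The transfer operator of data as in Section~\ref{sec:strict} is
\[
 \mc L_{s,\chi}=\Bigl(\sum_{g\in G_{a,b}}\alpha_s(g)\Bigr)_{a,b\in A}\qquad\text{on}\quad\bigoplus_{a\in A}\mc B(\mc E_a;V).
\]

\begin{thm}[{\cite[Theorem~4.2]{FP}}]\label{thm:FP}
For a strict transfer operator approach and $\chi$ with non-expanding cusp monodromy, $\mc L_{s,\chi}$ is nuclear of order zero for $\Rea s\gg1$. It extends meromorphically to $\C$ as a family of such operators, and it satisfies \eqref{eq:det}.
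\end{thm}

A \emph{finite transfer operator family} is given by finitely many disks $\mc E_a$, $a\in A$, finite sets $C_{a,b}\subseteq\Gamma$ with $g^{-1}.\ol{\mc E_a}\subseteq\mc E_b$ for $g\in C_{a,b}$, and coefficients $c_{a,b}(g)\in\C^\times$. It is
\[
 \mc L_{s,\chi}=\Bigl(\sum_{g\in C_{a,b}}c_{a,b}(g)\,\alpha_s(g)\Bigr)_{a,b\in A}.
\]

\subsection{Periodic paths}\label{sec:paths}

A \emph{$\Gamma$-graph} is a directed graph without closed paths on which $\Gamma$ acts freely, with finitely many orbits of vertices and edges, and with invariant edge weights $w(e)\in\C^\times$. Paths are always directed. A bi-infinite path $(\xi_j)_{j\in\Z}$, taken up to a shift of the index, is \emph{$g$-periodic} if $g.\xi_j=\xi_{j+n}$ for some $n\geq1$ and all~$j$. Its weight is the product of the weights of $n$ consecutive edges. Its stabilizer is infinite cyclic, and we call the generator that shifts it forward its \emph{generator}.

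Let $N(g)$ be the total weight of the $g$-periodic paths. In all graphs below there are only finitely many of them. For primitive $h$ we set
\[
 \Delta_h(t)\coloneqq\exp\Bigl(-\sum_{m\geq1}N(h^m)\frac{t^m}{m}\Bigr).
\]

The graph of a finite family has the vertex set $\Gamma\times A$ and, for $g\in C_{a,b}$, an edge $(k,b)\to(kg^{-1},a)$ of weight $c_{a,b}(g)$. The intervals $E_{(k,a)}\coloneqq k.(\mc E_a\cap\R)$ satisfy
\begin{equation}\label{eq:nest}
 \ol{E_\eta}\subseteq E_\xi\qquad\text{for each edge }\xi\to\eta.
\end{equation}

\begin{lemma}\label{lem:local}
Let $\Gamma$ be cocompact. A finite family satisfies \eqref{eq:corr} for all $\chi$ with finite image if and only if $\Delta_{h^{-1}}=(1-t)Q_h$ for all primitive~$h$. It then satisfies \eqref{eq:corr} for all~$\chi$.
\end{lemma}

\begin{proof}
The finitely many maps $g^{-1}\colon\mc E_a\to\mc E_b$ contract the Poincar\'e metrics uniformly. Hence the product of a closed word of length $n$ has displacement length at least $\delta n$ for some $\delta>0$, and the sums below converge absolutely for $\Rea s\gg1$.

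The closed words with product in $[g]$ correspond to the $\langle g_0\rangle$-orbits of paths that lead from some vertex $\xi$ to $g^{-1}.\xi$. Each such orbit splits into $m(g)$ orbits of $\langle g\rangle$. A $g^{-1}$-periodic path with shift $n$ accounts for exactly $n$ of the latter. Therefore \eqref{eq:trace} gives
\[
 \log\det(1-\mc L_{s,\chi})=-\sum_{[g]\text{ hyperbolic}}\frac{N(g^{-1})}{m(g)}\,\tau_{s,\chi}(g).
\]
The logarithm of the right hand side of \eqref{eq:corr} has the same form, with $N(g^{-1})$ replaced by the numbers $N'(g)$ defined by $(1-t)Q_h=\exp(-\sum_mN'(h^m)t^m/m)$. This proves sufficiency, for all~$\chi$.

Conversely, by uniqueness of Dirichlet series, \eqref{eq:corr} implies for each $l>0$ that
\[
 \sum_{[g]\colon\ell(g)=l}\frac{N(g^{-1})-N'(g)}{m(g)}\tr\chi(g)=0 .
\]
Non-conjugate elements of a finitely generated Fuchsian group remain non-conjugate in some finite quotient~\cite{FR}. So there is a finite quotient in which the finitely many classes of length $l$ are distinct. Its characters span the class functions, and hence $N(g^{-1})=N'(g)$.
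\end{proof}

\section{Markov systems}\label{sec:markov}

In this section and the next, $\Gamma$ is non-elementary.

\begin{defi}
A \emph{Markov system} is a $\Gamma$-graph with all weights equal to~$1$, together with an equivariant choice of a non-degenerate interval $I_C$ for each vertex~$C$, such that $I_{C,\st}\neq\varnothing$, $\Lambda\not\subseteq\ol{I_C}$, and the following holds.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item\label{M1} The intervals of the successors of $C$ are pairwise disjoint, lie in $I_C$ and cover $I_{C,\st}$.
\item\label{M2} If a path of positive length leads from $C$ to $g.C$, then $\bigcap_{n\geq0}g^n.\ol{I_C}$ is a single point.
\end{enumerate}
A periodic path is \emph{proper} if its intervals have a common point in $\Rh_\st$, and \emph{improper} otherwise. The system is \emph{exact} if each hyperbolic $g$ has exactly one proper $g$-periodic path, and the improper periodic paths form finitely many $\Gamma$-orbits.
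\end{defi}

In \ref{M2}, the element $g$ is parabolic or hyperbolic, and the point is its only fixed point in $\ol{I_C}$. In the hyperbolic case it is $\fp g$. The generator of a proper periodic path is therefore hyperbolic.

\subsection{Cocompact groups}

\begin{prop}\label{prop:cocompact}
Let $\Gamma$ be cocompact, and let $h_1,h_2$ be primitive hyperbolic elements that are either equal or not conjugate. Then there is a Markov system such that, for each hyperbolic $g$, every $g$-periodic path is $g_0$-periodic and
\begin{equation}\label{eq:bounds}
 1\leq N(g)\leq1+\#\{j\in\{1,2\}\mid g_0\in[h_j]\}.
\end{equation}
If $h_1=h_2$, then the system is exact, and the generators of the improper periodic paths are conjugate to~$h_1$.
\end{prop}

We need some preparations. Let $X\coloneqq\Gamma.\fp{h_1}$ and $Y\coloneqq\Gamma.\fm{h_2}$. Both sets are dense in~$\Rh$. A geodesic $(y,x)$ is \emph{generic} if $y\notin Y$ and $x\notin X$. Partitions are understood up to non-generic geodesics. Each $y\in Y$ is the initial point of the axis $(y,y^*)$ of a unique conjugate of~$h_2$. Let $H_y$ be the open arc that runs from $y$ to $y^*$ in the positive direction.

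A \emph{rectangle} is a set of geodesics $R=J_R\times I_R$, where $J_R$ and $I_R$ are open intervals with disjoint closures. A nonempty intersection of two rectangles is a rectangle. Indeed, if $I_R\cap I_{R'}$ were disconnected, then $I_R\cup I_{R'}=\Rh$ and $J_R\cap J_{R'}=\varnothing$, and likewise with the roles of $I$ and $J$ exchanged. We call $R$ \emph{admissible} if the endpoints of $I_R$ are in $X$, and each endpoint $y$ of $J_R$ is in $Y$ and satisfies $I_R\subseteq H_y$.

For a compact interval $I$, the points $y\in Y$ with $I\subseteq H_y$ are dense in $\Rh\setminus I$. To see this, fix $y_0\in Y$ and let $k$ be hyperbolic with $\fm k\in H_{y_0}$ and $\fp k\notin I$. Then $k^n.(\Rh\setminus H_{y_0})$ shrinks to $\fp k$, and \ref{H2} gives the claim. Consequently, every geodesic lies in arbitrarily small admissible rectangles, and every admissible rectangle has finite partitions into arbitrarily small admissible ones. The difference $R\setminus R'$ of admissible rectangles also has a finite partition into admissible ones: first cut $R$ at the endpoints of $I_{R'}$, and then cut $J_R\times(I_R\cap I_{R'})$ at the endpoints of~$J_{R'}$.

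A \emph{patch} is a rectangle $R$ together with a continuous choice of a unit tangent vector on each geodesic in~$\ol R$. We denote it by $R$ as well. The geodesics in the open rectangle are said to \emph{meet} the patch at the chosen vector.

\begin{proof}[Proof of Proposition~\ref{prop:cocompact}]
\emph{Step 1: a cross section.} The group $\Gamma$ acts freely, properly and cocompactly on the unit tangent bundle of~$\HH$. Hence there are admissible patches $R_1,\dots,R_r$, with compact sets of vectors $D_1,\dots,D_r$, such that $g.D_k\cap D_k=\varnothing$ for $g\neq\mathrm{id}$, and such that every geodesic meets a translate of one of them in every time interval of length~$2$. For $k=1,\dots,r$ in turn, remove from $R_k$ all geodesics in the remaining parts of the finitely many $g.R_j$ with $j<k$ and $g.D_j\cap D_k\neq\varnothing$. Partition the rest into admissible patches. The translates of all these patches satisfy, with constants $c,c'>0$:
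\begin{enumerate}[label=\textup{(\alph*)}]
\item Two distinct patches are at least time $c$ apart on each geodesic that meets both.
\item Each generic geodesic meets a patch in every time interval of length~$c'$.
\end{enumerate}
For (a), note that the two patches lie in disjoint members of the family $(g.D_k)$, and disjoint members are uniformly separated. For (b), note that a generic geodesic removed from $R_k$ meets another patch within bounded time.

Properties (a) and (b) survive subdivisions. We subdivide such that the base points of each patch $R$ form a set of diameter at most $c/4$, and choose $o_R\in\HH$ among them equivariantly. Since $R\cap R'$ is connected, the time order of two patches is the same on all common geodesics, and (a) persists on $\ol{R\cap R'}$. We write $R\to R'$ if some generic geodesic meets $R'$ directly after~$R$. Then $d(o_R,o_{R'})\leq c+c'$. We use the same notation for the subdivisions below.

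\emph{Step 2: cutting the intervals $I_R$.} Let $X_R^0\subseteq X$ consist of the endpoints of $I_R$ and the endpoints $x$ of those axes $(y,x)$ of conjugates of $h_1$ that lie in~$\ol R$. This set is finite by \ref{H3}. Let $X_R$ be the set of all $x$ for which there is a chain $R^0\to\dots\to R^n=R$, $n\geq0$, with $x\in X^0_{R^0}$ and $x\in\ol{I_{R^j}}$ for all~$j$.

We claim that $X_R$ is finite. Given $x$ and a chain, move $x$ to $\infty$ by an isometry and put $o_j\coloneqq o_{R^j}$. The overlapping intervals $I_{R^j}$ and $I_{R^{j+1}}$ have closures that miss a common point. Hence $x$ lies in the closure of their intersection, and some vertical geodesic belongs to $\ol{R^j\cap R^{j+1}}$. By (a), and since $d(o_j,o_{j+1})$ is bounded,
\[
 \Ima o_{j+1}\geq e^{c/2}\Ima o_j,\qquad|\Rea o_{j+1}-\Rea o_j|\ll\Ima o_{j+1}.
\]
The axis of the conjugate of $h_1$ that ends in $x$ is a vertical line $\Rea z=u$. As there are finitely many orbits of patches, $|u-\Rea o_0|\ll\Ima o_0$. Summing a geometric series gives $|u-\Rea o_n|\ll\Ima o_n$, with constants independent of the chain. So this axis passes within bounded distance of $o_R$, and the claim follows from \ref{H3}.

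We cut each $I_R$ at the points of~$X_R$. For the new patches,
\begin{equation}\label{eq:Inest}
 R\to R'\quad\Longrightarrow\quad I_{R'}\subseteq I_R,
\end{equation}
because an endpoint of $I_R$ inside $I_{R'}$ would have been a cut point. Moreover,
\begin{equation}\label{eq:noaxis}
 \text{no axis of a conjugate of $h_1$ lies in }\ol{J_R}\times I_R.
\end{equation}

\emph{Step 3: cutting the intervals $J_R$.} For the new patches, let $Y_R$ be the set of all $y$ for which there is a chain $R=R^0\to\dots\to R^n$, $n\geq0$, such that $y$ is an endpoint of $J_{R^n}$ and $y\in\ol{J_{R^j}}$ for all~$j$. The argument of Step~2, with time reversed and $h_2$ in place of $h_1$, shows that $Y_R$ is finite. We cut each $J_R$ at the points of $Y_R$ and call the resulting patches \emph{cells}. As before,
\begin{equation}\label{eq:both}
 C\to C'\quad\Longrightarrow\quad I_{C'}\subseteq I_C\ \text{ and }\ J_C\subseteq J_{C'}.
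\end{equation}
If $h_1=h_2$, then all cells are admissible. Indeed, let $y\in Y_R$, with a chain as above. By \eqref{eq:Inest}, $I_R$ contains $I_{R^n}\subseteq H_y$. It does not contain $y$, and by \eqref{eq:noaxis} it does not contain~$y^*$. Thus $I_R\subseteq H_y$.

\emph{Step 4: the Markov property.} If $C\to C'$, then \emph{every} generic geodesic in $C\cap C'=J_C\times I_{C'}$ meets $C'$ directly after~$C$. Otherwise one of them meets a cell $C''$ in between, and \eqref{eq:both} gives $C''\supseteq C\cap C'$. Then $C''$ lies between $C$ and $C'$ on all common geodesics, which contradicts $C\to C'$.

It follows that the intervals $I_{C'}$ of the finitely many successors of $C$ are disjoint and have dense union in~$I_C$. The same holds for the intervals $J_{C'}$ of the predecessors of $C$ in~$J_C$. Further, a path $C_0\to\dots\to C_n$ is followed by each generic geodesic in $J_{C_0}\times I_{C_n}$, so that $d(o_{C_0},o_{C_n})\geq(n-1)c$. If $C_n=g.C_0$ with $n\geq1$, then iterating the path shows that $g$ is hyperbolic. By \eqref{eq:both},
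\begin{equation}\label{eq:fix}
 \fp g\in\ol{I_{C_0}}\qquad\text{and}\qquad\fm g\in\ol{J_{C_0}}.
\end{equation}
Therefore the cells form a Markov system once we add to each $I_C$ its left endpoint.

\emph{Step 5: counting.} Let $g$ be hyperbolic. A \emph{corner} is a choice of a side of $\fm g$ and a side of $\fp g$. A cell \emph{contains} the corner if it contains a product of one-sided punctured neighborhoods of these two points on the chosen sides. By (b) and local finiteness, some cell contains generic geodesics that tend to the axis of $g$ within a given corner. This cell contains the corner. By Step~4, a cell that contains the corner has exactly one successor and one predecessor that do so. Any two such cells share a generic geodesic. Hence they are joined by a path, whose cells contain the corner by \eqref{eq:both}.

Thus the cells that contain a given corner form one bi-infinite path. It is invariant under $g_0$, which preserves corners, and $g_0$ shifts it forward by \eqref{eq:fix}. Conversely, by \eqref{eq:both} and \eqref{eq:fix}, the cells of any $g$-periodic path contain a common corner. So $N(g)$ is the number of different paths defined by the four corners.

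If $g_0\notin[h_1]$, then $\fp g\notin X$ and the side of $\fp g$ is irrelevant. If $g_0\notin[h_2]$, then the side of $\fm g$ is irrelevant. This proves \eqref{eq:bounds} unless $h_1=h_2$ and $g_0\in[h_1]$. In that case, consider a cell $C$ for which $I_C$ contains a right neighborhood of $\fp g$. Then $I_C\not\subseteq H_{\fm g}$, so $\fm g$ is not an endpoint of $J_C$ by admissibility. Hence the two corners to the right of $\fp g$ define the same path, and $N(g)\leq3$.

Finally, a $g$-periodic path is proper if and only if its half-open intervals contain $\fp g$, that is, if and only if it is defined by a corner to the right of $\fp g$. For $h_1=h_2$ there is exactly one such path, and further paths exist only if $g_0\in[h_1]$.
\end{proof}

\subsection{Non-cocompact groups}

\begin{prop}\label{prop:noncocompact}
If $\Gamma$ is not cocompact, then there is an exact Markov system whose improper periodic paths have parabolic generators.
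\end{prop}

\begin{proof}
The orbisurface $\Gamma\backslash\HH$ is of finite type and has at least one cusp or funnel. We cut it into open disks with at most one cone point each, along finitely many disjoint properly embedded lines that avoid the cone points. We arrange that each line consists of a compact arc and two geodesic rays that run straight into ends. We call the lifts of these lines \emph{walls} and the components of their complement \emph{tiles}.

The walls are locally finite, have trivial stabilizers, and have their endpoints outside~$\Rh_\st$. A tile has a finite stabilizer and finitely many boundary walls. Off a compact set it consists of finitely many sectors in cusps or funnels, so it does not accumulate at any point of~$\Rh_\st$. The graph dual to the walls is a tree.

As vertices we take the co-oriented walls $C$ that have points of $\Rh_\st$ on both sides. Such a wall has two distinct endpoints. Let $I_C$ be the open arc in front of it. We put $C\to C'$ if $C$ points into a tile and $C'$ is another boundary wall that points out of it. A point of $I_{C,\st}$ lies beyond exactly one other boundary wall of this tile, which gives \ref{M1}. In \ref{M2}, the walls $g^n.C$ leave every compact set and lie within a fixed distance of the geodesics with the same endpoints. So the nested arcs $g^n.\ol{I_C}$ shrink to a point.

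An element $g$ of infinite order translates along a unique line of the tree, and this line is the only candidate for a $g$-periodic path. If $g$ is hyperbolic, then $\fp g$ lies in front of each wall of this line and $\fm g$ lies behind it. Hence the line is a proper periodic path. The remaining periodic paths have parabolic generators. They form finitely many orbits because there are finitely many cusps.
\end{proof}

\section{Acceleration}\label{sec:acc}

Given a Markov system, we can choose representatives $C_a$, $a\in A$, of the orbits of vertices such that the closures of the intervals $I_a\coloneqq I_{C_a}$ are \emph{pairwise disjoint subsets of~$\R$}. For this we apply high powers of hyperbolic elements with distinct finite attracting fixed points and with repelling fixed points outside the closures of the respective intervals. Such elements exist by \ref{H2}. Representatives will always be chosen in this way.

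\begin{lemma}\label{lem:thicken}
Let $[l_a,r_a]\subseteq\R$, $a\in A$, be finitely many intervals, and let $C_{a,b}\subseteq\Gamma$ be finite sets with $g^{-1}.[l_a,r_a]\subseteq[l_b,r_b]$ for $g\in C_{a,b}$. Suppose that the product $g$ of each closed word in these letters that starts at $a$ is hyperbolic with $\fp g\notin[l_a,r_a]$. Then there are arbitrarily small open intervals $E_a\supseteq[l_a,r_a]$ with $g^{-1}.\ol{E_a}\subseteq E_b$ for all $g\in C_{a,b}$.
\end{lemma}

\begin{proof}
For each $g\in C_{a,b}$ with $g^{-1}.l_a=l_b$ we draw an arrow from $a$ to $b$ with label $d=(g^{-1})'(l_a)>0$. Around a cycle, the product of the labels is the derivative of a hyperbolic element at its attracting fixed point, and so it is less than~$1$. Choose $\vartheta>1$ such that this remains true for the labels~$\vartheta d$. Let $\lambda_b$ be the largest product of the labels $\vartheta d$ along a possibly empty chain of arrows that ends in~$b$. Then $d\lambda_a<\lambda_b$ for each arrow. Define $\varrho_b$ in the same way for the right endpoints. For small $\varepsilon>0$, the intervals $E_a=(l_a-\varepsilon\lambda_a,r_a+\varepsilon\varrho_a)$ are as required.
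\end{proof}

\begin{prop}\label{prop:acc}
An exact Markov system gives rise to data that satisfy Properties~\ref{P1}--\ref{P5} with disks~$\mc E_a$. For each $b\in A$, either all $P_{a,b}$ are empty, or there is an element $p_b$, inverse to the generator of an improper periodic path, such that for all $a$
\begin{equation}\label{eq:letters}
 P_{a,b}\subseteq\{p_b\}\qquad\text{and}\qquad G_{a,b}=\{gp_b^n\mid g\in C_{a,b},\ n\geq0\}.
\end{equation}
If $p_b$ is hyperbolic, then $p_b^{-1}.\ol{\mc E_b}\subseteq\mc E_b$.
\end{prop}

\begin{proof}
\emph{Separating the improper paths.} Only finitely many improper periodic paths pass through a given vertex. Two periodic paths that share a half-line are equal, since their projections to the quotient graph are periodic sequences of edges. So there is $L\geq2$ such that each path with $L-1$ vertices lies on at most one improper periodic path. We pass to the system whose vertices are the paths $(C_1,\dots,C_L)$, with interval $I_{C_L}$ and with the edges $(C_1,\dots,C_L)\to(C_2,\dots,C_{L+1})$. This is again an exact Markov system, with the same periodic paths. Its improper periodic paths are pairwise disjoint. We call their vertices and edges \emph{marked}.

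\emph{The accelerated system.} Write $C\Rightarrow C'$ if there is a path of positive length from $C$ to $C'$ whose last edge is unmarked and whose other edges are marked. By \ref{M1} this path is unique. Choose representatives $C_a$ and put
\[
 G_{a,b}\coloneqq\{g\in\Gamma\mid C_b\Rightarrow g^{-1}.C_a\}.
\]
If $C_b$ is unmarked, then this set is finite, and we put $C_{a,b}\coloneqq G_{a,b}$ and $P_{a,b}\coloneqq\varnothing$.

Suppose that $C_b=B_0$ lies on the improper path $\omega=(B_j)_{j\in\Z}$ with generator $q$, say $q.B_j=B_{j+r}$. Put $p_b\coloneqq q^{-1}$. Let $C_{a,b}$ be the set of those $g$ for which $g^{-1}.C_a$ is reached by an unmarked edge from one of $B_0,\dots,B_{r-1}$. Then $G_{a,b}$ is as in \eqref{eq:letters}.

The set $C_{a,b}$ has at most one element. Indeed, let $B_j\to C'$ and $B_{j'}\to k.C'$ with $0\leq j,j'<r$. Then $k$ maps the last $L-1$ entries of $B_j$ to those of~$B_{j'}$. By the choice of $L$, it stabilizes $\omega$ and shifts it by $j'-j$. Hence $k=\mathrm{id}$. If $C_{a,b}=\{g\}$, we put $P_{a,b}\coloneqq\{p_b\}$ and $g_{p_b}\coloneqq g$. Otherwise we put $P_{a,b}\coloneqq\varnothing$.

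\emph{Property~\ref{P1}.} This follows from \ref{M1}, because no point of $\Rh_\st$ lies in all intervals of an improper path.

\emph{Properties~\ref{P2}--\ref{P4}.} A periodic path is proper if and only if it has unmarked edges. Keeping only the heads of its unmarked edges gives a bijection from the proper periodic paths to the periodic $\Rightarrow$-paths. So for each hyperbolic $g$ there is exactly one $g^{-1}$-periodic $\Rightarrow$-path $\pi_g$, we have $\pi_g=\pi_{g_0}$, and non-hyperbolic elements have no such path.

A closed word of length $n$ that starts at $a$ and has product $g$ is the same as a $\Rightarrow$-path of length $n$ from $C_a$ to $g^{-1}.C_a$. Thus $g\in\Per$ if and only if $g$ is hyperbolic and $\pi_g$ contains a representative~$C_a$. In this case $n$ is the shift of $g^{-1}$ on $\pi_g$, which depends only on~$[g]$. The intervals along $\pi_g$ are nested, whereas the $I_a$ are disjoint. Hence, for each $k\in\Gamma$, the path $\pi_g$ contains at most one vertex of the form $k.C_a$. In particular, the closed word is determined by~$g$. Moreover, $k^{-1}gk\in\Per$ if and only if $\pi_g$ contains some $k.C_a$. Therefore the conjugates of $g$ in $\Per$ correspond bijectively to the $n/m(g)$ orbits of $\langle g_0\rangle$ on the vertices of~$\pi_g$. This proves all three properties.

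\emph{Property~\ref{P5}.} By Property~\ref{P3} and \ref{M2}, Lemma~\ref{lem:thicken} applies to the intervals $\ol{I_a}$ and the sets~$C_{a,b}$. Let $\mc E_a$ be the disk with diameter~$E_a$. Inclusions between M\"obius images of intervals carry over to the disks. This settles the conditions on $C_{a,b}$, with $\xi=\mathrm{id}$.

Let now $C_b$ be marked, let $g\in C_{a,b}$, and let $B_j\to g^{-1}.C_a$ be the corresponding unmarked edge. Let $z$ be the only fixed point of $q$ in~$\ol{I_b}$. It lies in $\ol{I_{B_{j+1}}}$. Suppose that it also lies in $g^{-1}.\ol{I_a}$. Then the disjoint intervals $g^{-1}.I_a$ and $I_{B_{j+1}}$ lie on opposite sides of $z$, so $z$ is an inner point of~$I_{B_j}$. Hence it is an inner point of $q.I_{B_j}\subseteq I_{B_{j+1}}$, a contradiction. Thus $g^{-1}.\ol{I_a}$ contains no fixed point of~$q$.

Since $q$ is an increasing self-map of $\ol{I_b}$, only fixed points are mapped to endpoints. So $qg^{-1}.\ol{I_a}$ lies in the interior of~$I_b$. For small $E_a$, the set $g^{-1}.\ol{E_a}$ therefore contains no fixed point of $q$, and $q^ng^{-1}.\ol{E_a}\subseteq\ol{I_b}$ for all $n\geq1$. This gives the conditions on~$P_{a,b}$. Finally, if $q$ is hyperbolic and $E_b$ is small, then $\fp q\in E_b$ and $\fm q\notin\ol{E_b}$, whence $q.\ol{E_b}\subseteq E_b$.
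\end{proof}

\section{Existence of strict transfer operator approaches}\label{sec:exist}

\begin{proof}[Proof of Theorem~\ref{thmA}]
For (i), we apply Proposition~\ref{prop:acc} to the system from Proposition~\ref{prop:cocompact} with $h_1=h_2=h^{-1}$. For (ii) and non-elementary $\Gamma$, we apply it to the system from Proposition~\ref{prop:noncocompact}.

An elementary group with a hyperbolic element is cyclic or infinite dihedral, and after a conjugation $\infty\notin\Lambda$. Let $h_a$, $a\in A$, represent its two or one primitive hyperbolic classes. We take a small disk $\mc E_a$ around $\fm{h_a}$, the interval $I_a=\mc E_a\cap\R$ and $C_{a,a}=\{h_a\}$, and we let all other sets be empty. Then $\Per_n=\{h_a^n\mid a\in A\}$, and Properties~\ref{P1}--\ref{P5} are immediate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
The non-cocompact case follows from Theorem~\ref{thm:FP}. Let $\Gamma$ be cocompact. Put $\mc M_s\coloneqq(\sum_{g\in C_{a,b}}\alpha_s(g))_{a,b}$. Let $\mc T_s$ be the diagonal operator with entry $\alpha_s(p_b)$ where $p_b$ is defined, and with entry $0$ elsewhere. Both are entire families of nuclear operators of order zero. By \eqref{eq:trace}, the nonzero eigenvalues of $\mc T_s$ have the form $\lambda e^{-(s+k)\ell(h)}$, where $k\geq0$ and $\lambda$ is an eigenvalue of~$\chi(h)$. For $\Rea s\gg1$, the series defining $\mc L_{s,\chi}$ therefore converges in nuclear norm, and \eqref{eq:letters} gives
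\[
 \mc L_{s,\chi}=\mc M_s(1-\mc T_s)^{-1}.
\]
The analytic Fredholm theorem yields the meromorphic continuation and the location of the poles. Also $\det(1-\mc L_{s,\chi})=\det(1-\mc M_s-\mc T_s)/\det(1-\mc T_s)$ is meromorphic. For $\Rea s\gg1$, Properties~\ref{P2}--\ref{P4} and \eqref{eq:trace} give
\[
 \sum_{n\geq1}\frac1n\tr\mc L_{s,\chi}^n=\sum_{[g]\text{ hyperbolic}}\frac{\tau_{s,\chi}(g)}{m(g)}=-\log Z_{\Gamma,\chi}(s).
\]
These sums converge absolutely because $|\tr\chi(g)|\ll e^{c\ell(g)}$ for some $c$, see~\cite{FP}. This proves \eqref{eq:det}.
\end{proof}

\section{Correction factors}\label{sec:corr}

Throughout this section $\Gamma$ is cocompact. A $\Gamma$-graph is \emph{nested} if its vertices $\xi$ carry, equivariantly, disjoint non-degenerate compact intervals $J_\xi,K_\xi\subseteq\Rh$ with
\[
 K_\eta\subseteq K_\xi^\circ\quad\text{and}\quad J_\xi\subseteq J_\eta^\circ\qquad\text{for each edge }\xi\to\eta.
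\]
Reversing all edges and exchanging $J_\xi$ with $K_\xi$ gives the \emph{reversed} nested graph. Its counting function is $g\mapsto N(g^{-1})$.

A graph with \eqref{eq:nest} yields a nested graph with the same function~$N$. Its vertices are the edges $\xi\to\eta$ of the given graph, with $J=\Rh\setminus E_\xi$ and $K=\ol{E_\eta}$. Consecutive edges are joined, with the weight of the second one. Hence the necessity in Theorem~\ref{thmC} reduces to the following statement.

\begin{thm}\label{thm:lower}
Suppose that a nested $\Gamma$-graph satisfies $\Delta_h=1-t$ for all but finitely many primitive classes~$[h]$. Then each $\Delta_h$ is a polynomial. Its order of vanishing $\mu(h)$ at $t=1$ is at least~$1$, and $\sum_{[h]}(\mu(h)-1)\geq2$.
\end{thm}

\subsection{Harmonic functions}

We fix a nested graph and choose base points $o_\xi\in\HH$ equivariantly. If $o_{\xi_n}\to z\in\Rh$, then
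\begin{equation}\label{eq:shrink}
\begin{gathered}
 \operatorname{dist}(z,J_{\xi_n})\to0,\qquad\operatorname{dist}(z,K_{\xi_n})\to0,\\
 \min\{\operatorname{diam}J_{\xi_n},\operatorname{diam}K_{\xi_n}\}\to0.
\end{gathered}
\end{equation}
To see this, pass to subsequences with $\xi_n=g_n.\xi$ and $g_n^{-1}.i\to y$, and use \ref{H1}. Both $J_\xi$ and $K_\xi$ contain points other than $y$, and one of them omits~$y$.

In particular, for each $\varepsilon>0$ only finitely many vertices have both diameters at least~$\varepsilon$. So two vertices are joined by only finitely many paths. Along an infinite forward path, the intervals $K_\xi$ shrink to a point, and the base points converge to it. The same holds for backward paths and the intervals~$J_\xi$.

For an edge $e=(\xi\to\eta)$ we put $J_e\coloneqq J_\xi$ and $K_e\coloneqq K_\eta$. Let $T(e,e')$ be the sum, over all paths with first edge $e$ and last edge $e'$, of the product of the weights of all edges but the first. Thus $T(e,e)=1$. For $x\in\Rh$ let $F_x$ be the space of all complex functions $f$ on the set of edges with
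\begin{equation}\label{eq:harm}
 f(e)=\sum_{e'\text{ follows }e}w(e')f(e')\quad\text{for all }e,\qquad f(e)=0\quad\text{if }x\notin K_e.
\end{equation}
The group algebra of $\Gamma$ acts on functions by $(gf)(e)=f(g^{-1}.e)$, and $gF_x=F_{g.x}$.

\begin{lemma}\label{lem:semi}
Let $\Phi$ be a finite set of edges and $x\in\Rh$. Then $x$ has a neighborhood $U$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $F_{x'}|_\Phi\subseteq F_x|_\Phi$ for all $x'\in U$.
\item $T(\cdot,e')|_\Phi\in F_x|_\Phi$ for all but finitely many edges $e'$ with $K_{e'}\cap U\neq\varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each equation in \eqref{eq:harm} is given by a finitely supported linear form, and the space of all functions is the algebraic dual of the space of such forms. So each finitely supported form that vanishes on $F_x$ is a finite combination of these equations. The subspace $F_x|_\Phi$ of $\C^\Phi$ is cut out by finitely many forms. Hence \eqref{eq:harm} has a finite subsystem all of whose solutions restrict into $F_x|_\Phi$. Choose $U$ disjoint from the intervals $K_e\not\ni x$ that occur in this subsystem. Then (i) is clear. For (ii), note that $T(\cdot,e')$ satisfies the first equation of \eqref{eq:harm} at each $e\neq e'$, and that it vanishes at $e$ unless $K_e\supseteq K_{e'}$.
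\end{proof}

\subsection{Boxes and transition matrices}

A \emph{box} is a pair $(J,K)$ of disjoint non-degenerate compact intervals. We associate to it
\[
 \Sigma\coloneqq\{g\in\Gamma\mid g.(\Rh\setminus J^\circ)\subseteq K^\circ\}.
\]
This is a semigroup of hyperbolic elements with axes in $J^\circ\times K^\circ$. They satisfy $g.K\subseteq K$ and $g^{-1}.J\subseteq J$. The box $(K,J)$ has the semigroup~$\Sigma^{-1}$. If the axis of a hyperbolic element lies in $J^\circ\times K^\circ$, then all its high powers are in~$\Sigma$. Every hyperbolic element is itself in the semigroup of some box, as one sees by conjugating it to $z\mapsto\lambda z$.

A vertex $\xi$ is \emph{relevant} if $J_\xi$ meets $J$ and $K_\xi$ meets~$K$. By \eqref{eq:shrink}, the base points of relevant vertices accumulate only in $J\cup K$. A \emph{cut} is a set $\mc U$ of vertices with the following properties.
\begin{enumerate}[label=\textup{(U\arabic*)}]
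\item\label{U1} $\mc U$ contains the successors of its elements, and $g.\mc U\subseteq\mc U$ for $g\in\Sigma$.
\item\label{U2} Let $\xi_n$ be relevant with $o_{\xi_n}\to z$. Then eventually $\xi_n\in\mc U$ if $z\in K$, and eventually $\xi_n\notin\mc U$ if $z\in J$.
\end{enumerate}
Cuts exist. Let $O\supseteq K$ be an open interval with $\ol O\cap J=\varnothing$, and put $\mc U=\{\xi\mid K_\xi\subseteq O\}$. Then \ref{U1} is clear. In \ref{U2}, if $z\in J$, then $K_{\xi_n}$ contains points close to~$z$. If $z\in K$, then $J_{\xi_n}$ does not shrink, so $K_{\xi_n}$ shrinks to~$z$.

We always equip a box with a cut. An edge $e$ is \emph{early} if its tail is not in $\mc U$ and $J_e$ meets~$J$. If $e$ is early and $g\in\Sigma$, then $g^{-1}.e$ is early. Let $\Theta$ be the set of early edges $e$ whose head is in $\mc U$ and for which $K_e$ meets~$K$. Both ends of such an edge are relevant, and their base points have bounded distance. So $\Theta$ is finite by \ref{U2}. For $g\in\Sigma$ we define
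\[
 M(g)\coloneqq\bigl(T(e,g.e')\bigr)_{e,e'\in\Theta}.
\]
The complement of $\mc U$ is a cut for the reversed graph and the box $(K,J)$, with the same set~$\Theta$. With $D=\operatorname{diag}(w(e))_{e\in\Theta}$, the matrices of the reversed graph are
\begin{equation}\label{eq:rev}
 M^{\mathrm{rev}}(g^{-1})=D^{-1}M(g)^\top D.
\end{equation}

\begin{lemma}\label{lem:box}
Let $g,g'\in\Sigma$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $M(gg')=M(g)M(g')$ and $\tr M(g)=N(g)$.
\item If $x\in K$ and $f\in F_x$, then $M(g)(f|_\Theta)=(gf)|_\Theta$.
\item Let $x\in\Rh$ and $g_n\in\Gamma$ satisfy $g_n^{-1}.x\in K$ and $g_n^{-1}.i\to y\in J^\circ$. On any finite-dimensional subspace of $F_x$, the map $f\mapsto(g_n^{-1}f)|_\Theta$ is injective for large~$n$.
\item Restriction to $\Theta$ is an isomorphism from $F_{\fp g}$ onto $W\coloneqq\bigcap_n\im M(g)^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
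Let $e$ be early, $e''\in\Theta$, $x\in K$ and $f\in F_x$. We claim that
\begin{align}
 T(e,g.e'')&=\sum_{e'\in\Theta}T(e,e')T(e',g.e''),\label{eq:split}\\
 f(e)&=\sum_{e'\in\Theta}T(e,e')f(e').\label{eq:prop}
\end{align}
A path from $e$ to $g.e''$ has exactly one edge that enters $\mc U$, and by nestedness this edge is in~$\Theta$. This gives \eqref{eq:split}. For \eqref{eq:prop} we iterate \eqref{eq:harm} and stop each path when it enters~$\mc U$. Only edges $e'$ with $x\in K_{e'}$ contribute. An infinite path of such edges has relevant vertices and converges to $x$, so it enters~$\mc U$. By K\H{o}nig's lemma the iteration terminates.

Applying both identities to $g^{-1}.e$ with $e\in\Theta$ gives multiplicativity and (ii). The vertices of a $g$-periodic path satisfy $\fm g\in J_\xi$ and $\fp g\in K_\xi$, and their base points run from $\fm g$ to $\fp g$. So the path has exactly one edge in~$\Theta$. Conversely, each path from $e$ to $g.e$ extends to a unique $g$-periodic path. Hence $\tr M(g)=N(g)$.

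For (iii), let $e$ be an edge with $x\in K_e$. For large $n$, the tail of $g_n^{-1}.e$ is relevant by \eqref{eq:shrink}, and so $g_n^{-1}.e$ is early by \ref{U2}. By \eqref{eq:prop}, $f(e)$ is then a linear combination of the values of $g_n^{-1}f$ on~$\Theta$. Finitely many such edges separate the elements of a finite-dimensional subspace.

For (iv), let $x=\fp g$. By (ii), $f|_\Theta=M(g)^n((g^{-n}f)|_\Theta)$ for $f\in F_x$, so $F_x|_\Theta\subseteq W$. The matrix $M(g)$ is invertible on~$W$. Thus $f|_\Theta=0$ implies $(g^{-n}f)|_\Theta=0$ for all $n$, and $f=0$ by (iii).

Now let $u\in W$. Put $u_n\coloneqq(M(g)|_W)^{-n}u$ and $f_n\coloneqq\sum_{e'\in\Theta}T(\cdot,g^n.e')u_n(e')$. Since $g^n.K$ shrinks to $x$, all vectors in $W$ vanish at the edges $e'\in\Theta$ with $x\notin K_{e'}$. Hence $f_n(e)=0$ whenever $x\notin K_e$. If $x\in K_e$, then $g^{-n}.e$ is early for large $n$, and \eqref{eq:split} gives $f_{n+1}(e)=f_n(e)$. Each $f_n$ satisfies the first equation of \eqref{eq:harm} outside $g^n.\Theta$. So the pointwise limit of $(f_n)$ lies in $F_x$, and it restricts to~$u$.
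\end{proof}

By Lemma~\ref{lem:box}, the space $F_{\fp h}$ is finite-dimensional for each primitive $h$, and $N(h^m)$ is the trace of $h^m$ on it. Therefore
\begin{equation}\label{eq:Delta}
 \Delta_h(t)=\det\bigl(1-th|_{F_{\fp h}}\bigr).
\end{equation}

\subsection{The lower bound}

We now assume the hypothesis of Theorem~\ref{thm:lower}. A hyperbolic element $g$, and also its axis, is \emph{exceptional} if $\Delta_{g_0}\neq1-t$, and \emph{ordinary} otherwise. Let $X$ now denote the countable set of attracting fixed points of exceptional elements. The exceptional axes form a closed discrete set by \ref{H3}, so the ordinary axes are dense.

If $g\in\Sigma$ is ordinary, then $\tr M(g)^n=1$ for all $n\geq1$. Hence $1$ is the only nonzero eigenvalue of $M(g)$, and it is algebraically simple.

A box is \emph{small} if $J\times K$ contains at most one exceptional axis. For a small box,
\begin{equation}\label{eq:ideal}
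 \text{a product of elements of $\Sigma$ with an ordinary factor is ordinary.}
\end{equation}
Indeed, if $g,g'\in\Sigma$ and $gg'$ is exceptional, then so is $g'g=g^{-1}(gg')g$. These two elements have the same axis. Thus $g$, and then $g'$, fix its endpoints and are exceptional.

\begin{lemma}\label{lem:nonzero}
Consider any box. Let $x\in\Rh$, and let $\theta=\sum_jc_jg_j\in\C[\Gamma]$ satisfy $\sum_jc_j=1$ and $g_j.x\in K^\circ$ for all~$j$. Then $(\theta F_x)|_\Theta\neq0$.
\end{lemma}

\begin{proof}
Choose $y\in J^\circ$ that is not an endpoint of an exceptional axis. By \ref{H2} there are $k_n\in\Gamma$ with $k_n.i\to x$ and $k_n^{-1}.i\to y$. For large $n$, all $g_jk_n$ lie in $\Sigma$ by \ref{H1}. They are ordinary because their axes tend to $(y,g_j.x)$. Hence
\[
 1=\sum_jc_j\tr M(g_jk_n)=\sum_{e\in\Theta}\sum_jc_jT(g_j^{-1}.e,k_n.e).
\]
By \eqref{eq:shrink} and Lemma~\ref{lem:semi}(ii), for large $n$ the function $T(\cdot,k_n.e)$ agrees on $\bigcup_jg_j^{-1}.\Theta$ with some $f_e\in F_x$. Thus $1=\sum_{e\in\Theta}(\theta f_e)(e)$.
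\end{proof}

We fix finitely many boxes whose intervals $K^\circ$ cover $\Rh$, and let $\Phi_0$ be the union of their sets~$\Theta$. By Lemma~\ref{lem:nonzero}, $F_x|_{\Phi_0}\neq0$ for all~$x$.

\begin{lemma}\label{lem:line}
If $x\notin X$, then $\dim F_x=1$.
\end{lemma}

\begin{proof}
Fix $y\neq x$. By cocompactness there are $g_n\in\Gamma$ such that $g_n.i$ tends to $x$ within bounded distance of the geodesic $(y,x)$. Along a subsequence, $g_n^{-1}.(y,x)$ converges to a geodesic $(y_0,x_0)$, and $g_n^{-1}.i\to y_0$ by \ref{H1}. Choose a small box with $(y_0,x_0)\in J^\circ\times K^\circ$. By \ref{H1} and a further passage to a subsequence, we may suppose that $g_n^{-1}.x\in K^\circ$ and $k_n\coloneqq g_n^{-1}g_{n+1}\in\Sigma$ for all~$n$.

If all $k_n$ with $n\geq n_0$ were exceptional, they would be positive powers of one element $h$, and $x=g_{n_0}.\fp h$ would lie in~$X$. So infinitely many $k_n$ are ordinary. By \eqref{eq:ideal} we may thin out $(g_n)$ such that all of them are.

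The matrices $\bigwedge^2M(g)$, for ordinary $g\in\Sigma$, form a semigroup of nilpotent matrices. By Levitzki's theorem such a semigroup is simultaneously triangularizable~\cite[Chapter~2]{RR}. Hence there is $d$ such that all products of $d$ of them vanish. Thus $M(k_n\cdots k_{n+d-1})$ has rank at most one. By Lemma~\ref{lem:box}(ii), its image contains $(g_n^{-1}F_x)|_\Theta$. Lemma~\ref{lem:box}(iii) now gives $\dim F_x\leq1$, and we already know that $F_x\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Step 1: every geodesic is counted.} Let $h$ be primitive. By \eqref{eq:Delta}, $\Delta_h$ is a polynomial, and $\mu(h)$ is the dimension of the generalized eigenspace $F^1_h$ of $h$ on $F_{\fp h}$ for the eigenvalue~$1$. We consider the polynomials
\begin{equation}\label{eq:P}
 P(t)=t^k\prod_{\lambda\neq1}\frac{t-\lambda}{1-\lambda},\qquad k\geq0,
\end{equation}
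where $\lambda$ runs through the other eigenvalues, with multiplicity. They depend only on $k$ and $\Delta_h$, and they satisfy $P(1)=1$ and $P(h)F_{\fp h}\subseteq F_h^1$. Lemma~\ref{lem:nonzero} with $\theta=P(h)$ and $x=\fp h$ shows that $\mu(h)\geq1$.

\emph{Step 2: a jump.} For $x\notin X$, the space $\mc V(x)\coloneqq F_x|_{\Phi_0}$ is a line. Let $S$ be the set of those points of $\Rh$ that have no neighborhood $U$ such that $\mc V$ is constant on $U\setminus X$. This set is closed, and $S\subseteq X$ by Lemma~\ref{lem:semi}(i). On each connected open set that avoids $S$, the function $\mc V$ is constant.

The set $S$ is not empty. Otherwise $\mc V$ would be constant on $\Rh\setminus X$. An edge $e\in\Phi_0$ at which this line does not vanish would then satisfy $K_e\supseteq\Rh\setminus X$, which is absurd. Being compact and countable, $S$ has an isolated point $\fp h$, with $h$ primitive. Near this point, $\mc V$ has constant values $\mc V_1\neq\mc V_2$ on its two sides.

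We claim that $h$ has the following property.
\begin{itemize}
\item[$(*)$] Let $P$ be as in \eqref{eq:P}, and let $\Phi$ be a finite set of edges such that restriction to $\Phi$ is injective on $F_{\fp h}$. If $x_1,x_2\notin X$ lie on opposite sides of $\fp h$ and sufficiently close to it, and if $0\neq f_j\in F_{x_j}$, then $(P(h)f_1)|_\Phi$ and $(P(h)f_2)|_\Phi$ are linearly independent elements of $F_h^1|_\Phi$.
\end{itemize}
We apply Lemma~\ref{lem:semi}(i) to the union of the sets $h^{-n}.(\Phi\cup\Phi_0)$, $0\leq n\leq\deg P$. It shows that $P(h)f_j$ agrees on $\Phi\cup\Phi_0$ with some $\varphi_j\in F_h^1$. The points $h^n.x_j$ lie on the same side as $x_j$, so $\varphi_j|_{\Phi_0}\in\mc V_j$ after suitable numbering. By Lemmas~\ref{lem:nonzero} and~\ref{lem:line}, $\varphi_j|_{\Phi_0}\neq0$. Hence $\varphi_1$ and $\varphi_2$ are linearly independent, and $(*)$ follows. In particular $\mu(h)\geq2$. By equivariance, all conjugates of $h$ satisfy $(*)$ as well.

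\emph{Step 3: a second factor.} Assume that $\sum(\mu-1)=1$. Then $\mu(h)=2$, and $[h]$ is the only class with $\mu>1$. Step~2 for the reversed graph shows that $h^{-1}$ satisfies $(*)$ in that graph, with the same polynomials~$P$.

Choose a small box with the axis of $h$ in $J^\circ\times K^\circ$. By Lemma~\ref{lem:box}(iv) there is $k$ such that $h^n\in\Sigma$ for all $n\geq k$ and $\im M(h^k)=F_{\fp h}|_\Theta$. Let $P=\sum_np_nt^n$ be as in \eqref{eq:P} with exponent $2k$, and put
\[
 \Pi\coloneqq\sum_np_nM(h^n)=\Bigl(\sum_np_nM(h^{n-k})\Bigr)M(h^k).
\]
By Lemma~\ref{lem:box}(ii), the image of $\Pi$ lies in $F^1_h|_\Theta$. So $\Pi$ has rank at most~$2$.

Choose ordinary elements $g_1,g_2$ whose attracting fixed points are close to $\fp h$ and on opposite sides of it, and whose repelling fixed points are close to $\fm h$ and on opposite sides of it. After passing to high powers, we have $g_j\in\Sigma$, and $M(g_j)=u_jv_j^\top$ has rank one. By Lemma~\ref{lem:box}(iv), $u_j=f_j|_\Theta$ for some nonzero $f_j\in F_{\fp{g_j}}$. Then $\Pi u_j=(P(h)f_j)|_\Theta$, so $\Pi u_1$ and $\Pi u_2$ are linearly independent by~$(*)$. By \eqref{eq:rev}, the same argument in the reversed graph shows that $v_1^\top\Pi$ and $v_2^\top\Pi$ are linearly independent.

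Since $\Pi$ factors through $\C^2$, the $2\times2$ matrix $(v_i^\top\Pi u_j)$ is invertible. On the other hand, its determinant is
\[
 \tr\bigl(\Pi M(g_1)\bigr)\tr\bigl(\Pi M(g_2)\bigr)-\tr\bigl(\Pi M(g_1)\Pi M(g_2)\bigr).
\]
All elements $h^ng_j$ and $h^ng_1h^{n'}g_2$ that occur here are ordinary by \eqref{eq:ideal}. So the determinant equals $P(1)^2-P(1)^2=0$. This contradiction completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}

Suppose (a). By Lemma~\ref{lem:local}, the nested graph of the family satisfies $\Delta_{h^{-1}}=(1-t)Q_h$. Theorem~\ref{thm:lower} gives (b).

Suppose (b). We select two factors $1-t$ of the product, belonging to the classes $[h_1]$ and $[h_2]$, where $h_1=h_2$ if the classes agree. Consider the Markov system from Proposition~\ref{prop:cocompact} for $h_1^{-1}$ and $h_2^{-1}$. With representatives as in Section~\ref{sec:acc}, put $C_{a,b}\coloneqq\{g\mid C_b\to g^{-1}.C_a\}$. By \ref{M2} and Lemma~\ref{lem:thicken}, this system is the graph of a finite family with all coefficients equal to~$1$. It satisfies $\Delta_h=(1-t)^{N(h)}$ for primitive $h$, and Theorem~\ref{thm:lower} forces equality in the upper bound \eqref{eq:bounds}. So by Lemma~\ref{lem:local} this family realizes the two selected factors.

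For each remaining linear factor $1-\lambda t$ of some $Q_h$, we choose the representative $h$ with $\fm h\neq\infty$ and add the diagonal block $\lambda\alpha_s(h)$ on a small disk around $\fm h$. By \eqref{eq:trace}, the resulting family satisfies \eqref{eq:corr} for all~$\chi$. If all $Q_h$ are powers of $1-t$, then all its coefficients equal~$1$. \qed

\begin{remark}\label{rem:sharp}
In Theorem~\ref{thmA}(i), the sets $P_{a,b}$ cannot all be empty, even if the $\mc E_a$ are not disks. Suppose they were. Replace each $\mc E_b$ by the finitely many components of $\mc E_b\cap\Rh$ that meet one of the compact sets $g^{-1}.\ol{\mc E_a}$, $g\in C_{a,b}$. Each closed word has exactly one closed lift to these components, namely the one that starts in the component containing the repelling fixed point of its product. We obtain a graph with \eqref{eq:nest}. By Properties~\ref{P3} and~\ref{P4} and the count in the proof of Lemma~\ref{lem:local}, it has $N(g)=1$ for all hyperbolic~$g$. This contradicts Theorem~\ref{thm:lower}. Hence one accelerated geodesic is the least possible number.
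\end{remark}

\end{document}
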